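\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Mutations and Polarized Log Calabi--Yau Surfaces]{Mutations and the Classification of\\ Polarized Log Calabi--Yau Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mutation classes of Fano polygons are known to classify del~Pezzo surfaces that have a toric degeneration. We remove the Fano condition, allow any polarization, and do not assume that a toric degeneration exists. Mutation classes of rational polygons correspond bijectively to $\QQ$-Gorenstein deformation classes of polarized anticanonical pairs, provided that the general member has big anticanonical class. An example shows that this proviso cannot be dropped.
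\end{abstract}

\maketitle

\noindent Akhtar \emph{et al.}~\cite[Theorem~3]{ACC} constructed a surjection from mutation classes of Fano polygons onto deformation classes of del~Pezzo surfaces with a toric degeneration. Their Conjecture~A, that this map is bijective, has since been established~\cite{KNP,Corti}. Mutation makes sense for the moment polygon of any polarized toric surface, and we ask how far the bijection extends. Theorem~\ref{thm:main} extends it to all polarizations of all pairs with big boundary. Theorem~\ref{thm:sharp} shows that it can fail when the boundary is negative semi-definite. The proof builds on the theory of toric models of Gross--Hacking--Keel~\cite{GHK1,GHK2} and Hacking--Keating~\cite{HK}.

\section*{Basic Concepts}

\noindent We work over $\mathbb{C}$. A \emph{pair} $(X,D)$ is a projective rational surface $X$ with cyclic quotient singularities, together with a reduced divisor $D\sim -K_X$. We require that, at each point of $D$, either $X$ and $D$ are both smooth, or $(X,D)$ is analytically an affine toric surface with its full boundary. Points of the second kind are \emph{corners}. Thus $D$ is a smooth elliptic curve or a cycle of rational curves, and singular points off $D$ are of type~$A$.

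A corner of \emph{width} $w$ and \emph{height} $r$ is $(xy=z^w)\subset\frac1r(1,wa-1,a)$ with $D=(z=0)$. If $w=kr+w_0$ with $0\le w_0<r$, its $\QQ$-Gorenstein (qG) deformations are
\begin{equation}\label{eq:local}
xy=z^{w_0}\bigl(z^{kr}+a_1z^{(k-1)r}+\dots+a_k\bigr),\qquad D=(z=0).
\end{equation}
The corner is \emph{residual} if $w<r$, and \emph{primitive $T$} if $w=r$. The latter includes a node of $D$ at a smooth point of $X$. By Lemma~\ref{lem:def} below, the general qG-deformation of a pair has only residual corners and is smooth elsewhere.

A \emph{polarization} is a nef and big class $L\in N^1(X)$, where $N^1$ is taken with rational coefficients. Two polarized pairs are \emph{qG-deformation equivalent} if they are joined by a chain of qG-families of pairs, over connected bases, along which the class extends.

\begin{dfn}
A pair is \emph{positive} if the intersection matrix of the boundary components $D_j$ of its general qG-deformation is not negative semi-definite.
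\end{dfn}

\noindent By the Perron--Frobenius theorem, this holds exactly when there is a class
\begin{equation}\label{eq:A}
A=\textstyle\sum\alpha_jD_j\qquad\text{with $\alpha_j\in\QQ_{>0}$ and $A\cdot D_j>0$ for all $j$.}
\end{equation}
Equivalently, $-K$ is big on the general deformation. Every pair with $K_X^2>0$ is positive.

Let $N\cong\ZZ^2$ be an oriented lattice with dual $M$. We view $N\oplus\QQ$ as the space of affine functions on $M_\QQ$, and write $\det(f,g)$ for the determinant of the linear parts. For $f$ with primitive linear part, put
\[
T_f(g)=g+\det(g,f)\,f.
\]
The primitive $T$-cones are the cones spanned by $\rho$ and $T_f\rho$, where $\rho$ and $f$ are primitive and the height $\det(\rho,f)$ is positive. We call such a cone a \emph{node}, and refer to it by its vector $f$.

Let $\Sigma$ be a complete fan, with rays $\rho_i$ numbered counterclockwise, whose cones are nodes or residual. A class $L\in N^1(X_\Sigma)$ is a choice of constant terms for the $\rho_i$, up to translation of $M_\QQ$. Each node $f$ then gets a constant term from the equation $\rho_{i+1}=T_f\rho_i$. The lines $\rho_i=0$ form a closed broken line. The signed lattice length of its $i$th edge is the degree of $L$ on the $i$th toric divisor.

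\begin{dfn}
A \emph{polygon} is such a fan together with a nef and big class, taken up to $GL_2(\ZZ)$. In particular, edges of length zero are allowed.

Let $f$ be the node between $\rho_i$ and $\rho_{i+1}$, and choose $j$ with $\det(f,\rho_j)>0$. The corresponding \emph{mutation of the fan} replaces
\[
\rho_{i+1},\dots,\rho_j\qquad\text{by}\qquad T_f^{-1}\rho_{i+2},\dots,T_f^{-1}\rho_j,\ \rho_j ,
\]
so that a new node $-f$ appears between the last two rays. The same formula transports classes. It is a \emph{mutation of the polygon} if, in addition, the line $f=0$ meets the $j$th edge.
\end{dfn}

\noindent So to mutate a polygon we cut it along $f=0$ and shear one piece. Shearing the other piece instead gives an isomorphic result, so every statement below has a mirror image. For $L=-K$ all the $\rho_i$ have constant term $1$ and lie on the boundary of a Fano polygon, and we recover the mutations of~\cite{ACC}.

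Any polarized toric surface has a polygon: divide each cone of width $kr+w_0$ into $k$ nodes and at most one residual cone~\cite{AK}, and pull back $L$. We will see that this does not change the deformation class, and that different subdivisions are mutation equivalent.

\section*{Conjecture A for Arbitrary Polarizations}

\noindent A polygon determines a toric pair with a polarization. We call the polygon positive if this pair is positive.

\begin{thm}\label{thm:main}
This assignment gives a one-to-one correspondence between:
\begin{itemize}
\item mutation equivalence classes of positive polygons; and
\item qG-deformation equivalence classes of polarized positive pairs.
\end{itemize}
\end{thm}

\noindent For del~Pezzo surfaces the boundary can be forgotten.

\begin{cor}\label{cor:dP}
\textup{(i)} Two polarized toric del~Pezzo surfaces are qG-deformation equivalent through del~Pezzo surfaces if and only if their polygons are mutation equivalent.

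\textup{(ii)} Any two polarized toric qG-degenerations of a polarized smooth del~Pezzo surface, Fano or not, have mutation equivalent polygons.
\end{cor}

\noindent The case $L=-K$ of (i) is Conjecture~A. It is natural to hope that Theorem~\ref{thm:main} holds without positivity. It does not.

\begin{thm}\label{thm:sharp}
There are two toric pairs with ample polarizations that are qG-deformation equivalent, but whose polygons are not mutation equivalent. The boundary of their general deformation is negative semi-definite and not negative definite.
\end{thm}

Kasprzyk--Nill--Prince~\cite{KNP} proved Conjecture~A for smooth surfaces and for surfaces with $\frac13(1,1)$ points, and Lutz~\cite{Lutz} gave a geometric proof of the smooth case. A proof in general, due to Hacking, is sketched by Corti~\cite{Corti}. Our Lemma~\ref{lem:models} follows the same strategy of reducing to toric models. That strategy needs all the lines $f=0$ to pass through one interior point, and the new work here is in removing that condition.

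The flips we use are those of Mori~\cite{Mori} and Hacking--Tevelev--Urz\'ua~\cite{HTU}, which Evans--Urz\'ua~\cite{EU} described in terms of polygons. Z\'u\~niga~\cite{Zuniga} uses them to reduce degenerations of $\mathbb{F}_0$ and $\mathbb{F}_1$ to ones with $-K$ nef. On the symplectic side, Schmitz~\cite{Schmitz} connects Delzant polygons of the same manifold by nodal slides, where the intermediate bases need not come from toric surfaces. Almost toric presentations and reducible degenerations of polarized pairs appear in~\cite{LMN,AAB}.

\section*{The Proof of Theorem~\ref{thm:main}}

\noindent We vary the polarization along the ray $L+sA$. For large $s$, polygons correspond to toric models. As $s$ decreases they undergo flips, and we show that these are uniquely determined and commute with mutation.

\subsection*{Deformations}

\begin{lem}\label{lem:def}
qG-deformations of a pair are unobstructed, and map smoothly to the product of the local deformation spaces at the corners and singular points. Classes in $N^1(X)$ extend uniquely to small deformations.
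\end{lem}

\begin{proof}
The local models are quotients of hypersurfaces, so there are no local obstructions. As in~\cite[Lemma~6]{ACC}, it is then enough to show that $H^2(T_X(-\log D))=0$. Since $K_X\sim-D$, the Serre dual group consists of the sections of $\Omega^1(\log D)(-D)\subset\Omega^1$ over the smooth locus. Such forms extend to a resolution, which is rational, so they vanish. The last claim follows from $H^1(\mathcal{O}_X)=H^2(\mathcal{O}_X)=0$.
\end{proof}

Write the right-hand side of \eqref{eq:local} as $z^{w_0}\prod(z^r-t_i)$, and blow up the ideals $(x,z^r-t_i)$ in turn. This subdivides the central cone and leaves the general fibre unchanged. Hence, by Lemma~\ref{lem:def}, a polarized toric pair is qG-deformation equivalent to the pair given by its polygon.

From now on we allow any cone of a fan to be declared \emph{frozen}. Residual cones are always frozen, and every cone that is not frozen is a node. Let $m$ be the number of frozen cones. They cut the toric boundary into \emph{arcs}; if $m=0$ there is one arc.

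A \emph{marking} of $X$ is a linear map $V\to N^1(X)$ from a fixed vector space. Consider marked pairs with distinguished corners, at which deformations must be locally trivial. If there are such corners, we also orient the cycle $D$. By Lemma~\ref{lem:def} these objects form a smooth stack, whose connected components are therefore irreducible. Given $\Sigma$ and an isomorphism $V\cong N^1(X_\Sigma)$, let $\cM(\Sigma)$ be the component containing $X_\Sigma$, with its frozen corners distinguished.

On the general member of $\cM(\Sigma)$ the nodes are smoothed. The marking is still an isomorphism, since nodes have Milnor number zero, and the arcs deform to the boundary components $D_j$. Subdividing frozen cones corresponds to toric blow-ups of the general member at its corners.

\begin{lem}\label{lem:pencil}
If $\Sigma'$ is a mutation of the fan $\Sigma$, with the transported marking, then $\cM(\Sigma')=\cM(\Sigma)$.
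\end{lem}

\begin{proof}
We adapt the pencil of Ilten~\cite{Ilten} and~\cite[Lemma~7]{ACC}. Put $h_k=\det(\rho_k,f)$. Let $\rho_k'=T_f^{-1}\rho_k$ for $i<k\le j$, and $\rho_k'=\rho_k$ otherwise. In $N\oplus\ZZ$ take
\[
\xi=(0,1),\qquad \eta=(f,1),\qquad
v_k=\begin{cases}(\rho_k',-h_k)&\text{if }h_k>0,\\ (\rho_k,0)&\text{if }h_k\le0,\end{cases}
\]
where $v_i=v_{i+1}$ is counted once.

There is an ample class on $X_\Sigma$ for which $f=0$ meets the interior of the $j$th edge: glue polygons with normals $\rho_{i+1},\dots,\rho_j,-f$ and $\rho_j,\dots,\rho_i,f$ along edges of equal length. Take a general such class. Its constant terms, with $0$ for $\xi$, define a simple three-dimensional polytope. The level sets of $f$ in this polytope are triangles. One side comes from $\xi$ or $\eta$, one from a $v_k$ with $h_k>0$, and one from a $v_k$ with $h_k<0$. In the associated toric threefold $Z$, with Cox coordinates $\xi,\eta,z_k$, consider the family
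\[
\xi\eta=(1-t)\prod_{h_k>0}z_k^{h_k}+t\prod_{h_k<0}z_k^{-h_k},
\]
with boundary $\prod z_k=0$. The boundary is anticanonical by adjunction.

Embed $N$ by $n\mapsto(n,0)$. Each $\rho_k$ becomes $v_k$ plus $\max(h_k,0)$ times $\xi$ or $\eta$. This identifies the fibre over $t=0$ with $X_\Sigma$. In the same way $n\mapsto(n,-\det(n,f))$ identifies the fibre over $t=1$ with $X_{\Sigma'}$. These formulas also show that each class on $X_\Sigma$ extends to $Z$ and restricts to the transported class on $X_{\Sigma'}$.

If both products vanish at a point of the family then so does $\xi\eta$. Hence every point lies in a chart of $Z$ involving $\xi$ or $\eta$. In a chart involving only one of them, the equation eliminates that variable and the family of pairs is trivial. In the two charts involving both, the equation is $\xi\eta=(1-t)z_i^{h_i}+t$ or $\xi\eta=(1-t)+tz_j^{-h_j}$. These are qG-smoothings of nodes.
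\end{proof}

We say that a node $f$ \emph{passes} an adjacent cone $\sigma$ if the two are exchanged, with $f$ kept and $\sigma$ replaced by $T_f^{-1}\sigma$ (if $f$ moves forwards) or $T_f\sigma$ (if backwards). This is allowed when $f$ has positive height in its new position. A pass is a composition of two mutations: send $f$ to the far side, and bring it back to the new position. So it preserves $\cM$. If the edge between $f$ and $\sigma$ has length zero in a polygon, both can be chosen to be mutations of polygons. In particular, the different subdivisions of a polarized toric surface are mutation equivalent.

\subsection*{Development}

Index the edges periodically by $\ZZ$. Put $G_0=1$. Put $G_{k+1}=G_kT_f^{-1}$ if a node $f$ lies between $\rho_k$ and $\rho_{k+1}$, and $G_{k+1}=G_k$ otherwise. Then $G_k\rho_k$ is constant along each arc; call its value on the $j$th arc $R_j$. A node $f$ following $\rho_k$ gives an affine function $e=G_kf$.

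The sequences $(R_j)$ and $(e_i)$ form the \emph{development} of the fan with its class. They are periodic under a monodromy $\mu$. (If $m=0$ there is a single $R$.) The fan is determined by its development and by the arc on which each node lies.

We lift directions to the universal cover of $N_\RR\setminus\{0\}$, lifting $T_f$ so that it fixes the lifts of $\pm f$, and write $\theta$ for the angle. A node $e$ on the arc $j$ has $\theta(R_j)<\theta(e)<\theta(R_j)+\pi$. The following rules come directly from the definitions.
\begin{enumerate}
\item[(D1)] Passing a frozen cone does not change the development.
\item[(D2)] Let $e,e'$ be adjacent nodes and $\delta=\det(e,e')$. If $e$ passes $e'$, the pair becomes $(e',e-\delta e')$. If $e'$ passes $e$, it becomes $(e'-\delta e,e)$. Nothing else changes. We call these operations, and changes of sign, \emph{Hurwitz moves}.
\item[(D3)] A mutation changes only the mutated node. That node is carried through the intervening nodes by the first formula of (D2), and is then turned through $\pi$.
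\end{enumerate}

Now assume positivity, and fix $A$ as in \eqref{eq:A}. It gives constant term $\alpha_j$ to $R_j$ and $0$ to every node. The lines $\langle R_j,\cdot\rangle=-\alpha_j$ form a broken line $\Gamma$, whose segments have lengths $A\cdot D_j>0$. Let $u_j$ be its vertex between the arcs $j$ and $j+1$, and let $d_j=\det(R_j,R_{j+1})>0$. For $e\in N$ put $r_j=\det(R_j,e)$. The function $\langle e,\cdot\rangle$ decreases at rate $r_j$ along the $j$th segment. Pairing the identity $d_je=r_jR_{j+1}-r_{j+1}R_j$ with $u_j$ gives
\begin{equation}\label{eq:heights}
\frac{r_{j+1}}{\alpha_{j+1}}-\frac{r_j}{\alpha_j}=\frac{d_j\,\langle e,u_j\rangle}{\alpha_j\alpha_{j+1}} .
\end{equation}

If $m\ge1$ then $\theta(R_j)\to\pm\infty$ as $j\to\pm\infty$. Indeed, if $\theta(R_j)$ were bounded above, some $e$ would have $r_j\ge1$ for all large $j$. Then $\langle e,u_j\rangle\to-\infty$, and \eqref{eq:heights} would make $r_j$ negative. The other direction is the mirror image.

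It follows, for any $m$, that each node $e$ determines a unique point $x(e)\in\Gamma$ at which $\langle e,\cdot\rangle$ vanishes, on an arc with $\theta(R_j)<\theta(e)<\theta(R_j)+\pi$. The point $x(e)$ increases with $\theta(e)$, and $\mu$ translates $\Gamma$ by $A\cdot D>0$. Thus only finitely many $e_i$ have directions between those of two given nodes.

The \emph{$A$-degree} of an edge is its length for the class $A$. It is positive for a whole arc. For the edge between nodes $e,e'$ it has the sign of $\det(e,e')$. For the edge from $e$ to the vertex $j$, or from that vertex to $e$, it has the sign of $-\langle e,u_j\rangle$, or of $\langle e,u_j\rangle$, respectively. A pass reverses the sign.

We call a fan \emph{sorted} if $A$ is nef on it. Equivalently, the angles $\theta(e_i)$ are non-decreasing and each $e_i$ lies on an arc containing $x(e_i)$.

A maximal string of edges of $A$-degree zero joins parallel nodes and at most one frozen cone. By \eqref{eq:heights} these nodes can pass freely within the string, and this changes the development only by permuting parallel nodes. Given any class, we can therefore reorder them so that the lengths in the string are non-negative. We call this \emph{breaking ties}.

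\subsection*{Flows}

Fix $L\in V$ with $L^2>0$. Choose $v\in V\otimes\RR$ with $v\cdot C\ne0$ for every non-zero $C\in V$. We work over the ordered field $\RR(\ve)$, with $\ve$ a positive infinitesimal, and put
\[
L_s=L+(s+\ve)A+\ve^2v\qquad\text{for $s\in\RR(\ve)$, $s\ge0$.}
\]
Polygons and mutations make sense over this field, and at $s=0$ they specialize, on setting $\ve=0$, to polygons and mutations for $L$. The choice of $v$ has the following consequence.
\begin{enumerate}
\item[(G)] A polygon with class $L_s$ has at most one edge of length zero. Such an edge has non-zero $A$-degree, and there is none when $s=0$.
\end{enumerate}
Indeed, $L_s\cdot C\ne0$ if $C\ne0$ and either $A\cdot C=0$ or $s=0$. Two edges of length zero would have linearly independent classes, because the normals of the other edges span $N_\RR$. A non-zero combination of these classes would have $A$-degree zero, a contradiction.

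\begin{dfn}
A \emph{flow} is a family of polygons $Q_s$ with classes $L_s$, $s\ge0$, whose fan changes only at finitely many \emph{break points}. At a break point an edge has length zero, and the fan undergoes a \emph{flip} at that edge: either a node passes a frozen cone, or two adjacent nodes are changed by Hurwitz moves. The \emph{limit} of the flow is its fan for large $s$, which is sorted.
\end{dfn}

\begin{lem}\label{lem:up}
A positive polygon $Q$ with class $L$ is mutation equivalent to the specialization of $Q_0$, for some flow $Q_s$ whose limit has the same $\cM$ as $Q$.
\end{lem}

\begin{proof}
Label the nodes $1,\dots,n$, periodically. Suppose that an edge has length zero and negative $A$-degree. If it joins a node to a frozen cone, then \eqref{eq:heights} shows that the node can pass, and we let it do so. If it joins two nodes, then $\delta<0$ in (D2), so either can pass the other. We let the one with the larger label pass.

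Apply this rule to $Q$ until $L+\ve A$ is nef, and break ties so that $L_0$ is nef. These passes take place at edges of $L$-length zero, so they are compositions of mutations of polygons. Then let $s$ increase, applying the rule whenever an edge shrinks to zero. It remains to show that the rule is applied only finitely often.

If not, let $k$ be the smallest label of a node $e$ that passes infinitely often. From some point on, the nodes with smaller labels keep their order and their vectors in the development. Suppose that $e$ then passes one of them, $e'$, forwards. By (D2) the new angle of $e$ lies strictly between $\theta(e')$ and its old angle. So $e$ can never pass $e'$ backwards. All its later passes of nodes are therefore forwards, and $\theta(e)$ decreases. Only finitely many nodes of smaller label ahead of $e$ have angle less than $\theta(e)$, so there are finitely many such passes. The backward case is the mirror image.

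Hence the vector $e$ is eventually constant. It then has only finitely many arcs available, and it can cross the vertex $j$ only in the direction given by the sign of $\langle e,u_j\rangle$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:unique}
A flow is determined by its limit.
\end{lem}

\begin{proof}
Let $s$ decrease until an edge shrinks to zero. We show that at most one flip is possible. This is clear if the edge meets a frozen cone.

Otherwise the edge joins nodes $g_0,g_1$ on an arc $R$, and $\delta=\det(g_0,g_1)>0$. Define $g_k$ and $h_k$, for $k\in\ZZ$, by
\begin{equation}\label{eq:chain}
g_{k-1}+g_{k+1}=\delta g_k,\qquad h_k=\det(R,g_k).
\end{equation}
The pairs obtained by Hurwitz moves are $(\pm g_k,\pm g_{k+1})$, and $\det(g_k,g_{k+1})=\delta$. After a flip both heights are positive and the edge has negative $A$-degree. This forces $h_kh_{k+1}<0$, and fixes the signs.

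If $\delta\ge2$, then $|h_k|$ grows, without further change of sign, on both sides of a zero or of a change of sign. If $\delta=1$, then $g_{k+3}=-g_k$ and the heights are $h_0,h_1,h_1-h_0,-h_0,\dots$. In either case there is at most one flip, and there is none if some $h_k$ vanishes.
\end{proof}

\begin{lem}\label{lem:commute}
Let $Q_s$ be a flow, and let $\Sigma'$ be the fan of a mutation of $Q_s$ for all large $s$. Then $\Sigma'$ is the limit of a flow $Q_s'$ such that $Q_0'$ is either equal to $Q_0$ or a mutation of it.
\end{lem}

\begin{proof}
We work with the polygons themselves rather than their developments. Let $f$ be the mutated node; its constant term does not depend on $s$. Let $s$ decrease. As long as $f$ remains a node of $Q_s$, let $Q_s'$ be the mutation of $Q_s$ at $f$. Three things can happen.

(a) The far end of the chord $f=0$ crosses a vertex of $Q_s$. Then the node $-f$ of $Q_s'$ passes the corresponding cone, which is a flip. Between break points the vertices move linearly, and by (G) none stays on the chord. So this happens finitely often.

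(b) $Q_s$ flips at an edge not adjacent to $f$. By (G), applied to $Q_s'$, this edge is off the line $f=0$. So $Q_s'$ undergoes the same flip, possibly sheared.

(c) $Q_s$ flips at the edge between $f$ and a cone $\sigma$. By symmetry assume that $\sigma$ follows $f$, and let $\rho$ be the edge following $\sigma$.

If $\det(\rho,f)>0$, then $f$ can pass $\sigma$. By the proof of Lemma~\ref{lem:unique} this pass is the flip. Thus $f$ remains a node, and the flip has no effect on the fan of $Q_s'$.

Otherwise $\sigma$ is a node, since a flip exists. In the notation of \eqref{eq:chain} we have $\det(\rho,f)=-h_2$, which is non-zero for the same reason. So $\det(\rho,f)<0$, and just above the break point the chord ends on the edge $\rho$. There $Q_s'$ differs from $Q_s$ only by Hurwitz moves of these two nodes, and the edge between them also shrinks to zero. The fan of $Q_s$ below the break point is therefore a flip of $Q_s'$. We put $Q_s'=Q_s$ for all smaller $s$.
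\end{proof}

\subsection*{Toric Models}

A \emph{Looijenga pair} is a pair with $X$ smooth and $D$ singular. A \emph{toric model} of it is, after toric blow-ups, a contraction to a smooth toric pair by blow-downs to interior points of the boundary components. We use three known facts.
\begin{itemize}
\item Every Looijenga pair has a toric model~\cite[Proposition~1.3]{GHK1}.
\item A very general deformation has no $(-2)$-curve disjoint from $D$~\cite{GHK2}. Its toric models then contract disjoint $(-1)$-curves $E_1,\dots,E_n$.
\item Any two toric models of a Looijenga pair are related by toric blow-ups and elementary transformations~\cite[Proposition~3.27]{HK}.
\end{itemize}
If $E_i$ meets the component with ray $f_i$, the \emph{elementary transformation} at $E_i$ replaces it by the other component of its fibre in the ruling with sections $\pm f_i$.

Any class can be written as $\sum a_\rho D_\rho+\sum c_iE_i$, where the $D_\rho$ are the boundary components. This gives constant terms $a_\rho$ to the rays and $c_i$ to the $f_i$, up to translation. We regard the toric model as a fan of frozen cones, with a node $f_i$ of height zero placed on the ray $f_i$. It has a development as before, in which a node on the arc $j$ has angle $\theta(R_j)$.

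The elementary transformation at $E_i$ applies $T_{f_i}^{-1}$ to the rays and nodes in the half-plane $\det(f_i,\cdot)>0$, and replaces $f_i$ by $-f_i$. This includes the constant terms: after a translation $c_i=0$, and then no coefficient changes. So it acts on the development by the rule (D3).

\begin{lem}\label{lem:dictionary}
Let $\Sigma$ be sorted, with $m\ge1$. The general member of $\cM(\Sigma)$ has a toric model with the same development as $\Sigma$, up to subdividing frozen cones. Conversely, every positive pair whose general deformation has a corner lies, for a suitable marking, in $\cM(\Sigma)$ for a sorted fan $\Sigma$ with residual frozen cones.
\end{lem}

\begin{proof}
Subdivide the frozen cones into smooth cones so that each $\theta(e_i)$ is one of the $\theta(R_j)$. As the $\theta(e_i)$ are non-decreasing, we can move each node forwards, passing only frozen cones, to the arc just before that $R_j$. This changes neither $\cM$ nor the development.

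In front of a ray $f$ the fan now has rays $\rho,\rho+f,\dots,\rho+kf$, with $\det(\rho,f)=1$ and $k$ nodes equal to $f$. Thus the surface is obtained from a smooth toric surface by blowing up, for each $f$, a corner $k$ times along $D_f$. Move these centres to general points of $D_f$. This is a deformation preserving the frozen corners, and its general fibre has a toric model. The $l$th exceptional curve specializes to the sum of the divisors of $\rho+lf,\dots,\rho+kf$, so the constant terms agree. Having a toric model with given classes is an open condition. This proves the first claim.

For the converse, resolve the general deformation and choose a toric model. Reverse the construction: move the centres into the corners, and then move each node $e$ backwards to an original arc containing $x(e)$. The subdividing rays can now be removed.
\end{proof}

\begin{lem}\label{lem:models}
Let $\Sigma$ and $\Sigma'$ be fans with $\cM(\Sigma)=\cM(\Sigma')$ that give polygons for all large $s$. Then they are joined by a chain of mutations of polygons, valid for all large $s$.
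\end{lem}

\begin{proof}
Suppose first that $m\ge1$. Since $\cM(\Sigma)$ is irreducible, its very general member has both toric models given by Lemma~\ref{lem:dictionary}. They are joined by a chain of elementary transformations.

The vertex of the polygon at a node $f$ is $su$ plus a constant, where $u\neq0$ and $\langle f,u\rangle=0$. Hence, for large $s$, mutation at $f_i$ carries it through all the nodes $f$ with $\det(f_i,f)>0$ and through none with $\det(f_i,f)<0$. Parallel nodes have no effect on each other. By (D3), the mutated polygon has the same development as the elementary transformation at $E_i$, up to the order of parallel nodes. It is a polygon for all large $s$, so it is again sorted.

Following the chain, we reach a fan with the same development as $\Sigma'$. For large $s$ the development determines the polygon: each node $e$ lies at $x(e)$, and ties are decided by $L_s$. So we have reached $\Sigma'$.

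Now let $m=0$. Then $A$ is a multiple of $-K$, so sorted fans subdivide Fano polygons with only $T$-cones. Mutation for large $s$ induces the usual mutation of these. By~\cite{KNP} they form ten mutation classes, one for each family of smooth del~Pezzo surfaces. Eight classes contain reflexive polygons. The other two contain the Newton polygons of $(1+x+y)^4/xy$ and $(1+x+y)^6/xy^2$. All of these have an edge of height one. So we may assume that $\Sigma$ and $\Sigma'$ each have a smooth cone, and we freeze these two cones.

The very general members of the two new components are del~Pezzo surfaces with an irreducible nodal anticanonical curve. The markings identify their Picard lattices, preserving $K$. Such marked surfaces, with an oriented nodal curve, form an irreducible family: they are given by ordered points on a nodal plane cubic, or by a nodal $(2,2)$-curve on $\PP^1\times\PP^1$. The two components therefore coincide, and the case $m=1$ applies.
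\end{proof}

\subsection*{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map is well defined by Lemma~\ref{lem:pencil}.

\emph{Injectivity.} Let $Q$ and $Q'$ be positive polygons with equivalent polarized pairs. By Lemma~\ref{lem:def} they have a common general deformation $(X,D,L)$. Mark both by $V=N^1(X)$, and reflect $Q'$ if necessary to match the orientations. Their fans then have the same $\cM$, and we use the same $A$ and $v$ for both.

Lemma~\ref{lem:up} gives flows $Q_s$ and $Q_s'$. By Lemma~\ref{lem:models} their limits are joined by a chain of mutations. Applying Lemma~\ref{lem:commute} along this chain gives a flow $Q_s''$ with the same limit as $Q_s'$, such that $Q_0''$ is mutation equivalent to $Q_0$. By Lemma~\ref{lem:unique}, $Q_0''=Q_0'$. Setting $\ve=0$ shows that $Q$ and $Q'$ are mutation equivalent.

\emph{Surjectivity.} Let $(X,D,L)$ be a polarized positive pair. Replace it by a very general deformation, on which $L$ is still nef and big. By the Hodge index theorem a curve disjoint from $D$ would be a $(-2)$-curve, so there are none. Hence $A$ is ample, and each $L_s$ has positive square and positive degree on every curve.

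The pair lies in $\cM(\Sigma)$ for a sorted fan $\Sigma$. If $D$ has a corner this is Lemma~\ref{lem:dictionary}. Otherwise $X$ is a smooth del~Pezzo surface, and we use one of the ten Fano polygons above. After breaking ties, $\Sigma$ gives a polygon for large $s$. Let $s$ decrease until an edge shrinks to zero. This edge is not a whole arc, since $L_s\cdot D_j>0$. We claim that there is a flip, and that it preserves $\cM$.

Suppose that the edge joins a node $f$ to a frozen cone $\sigma$, which we may take to follow it. If $f$ cannot pass, then the vector $f$ lies in $\sigma$. Subdivide $\sigma$ into smooth cones with $f$ as a ray, and move the node forwards until the fan has consecutive rays $\rho,\rho+f,f$ with $\det(\rho,f)=1$. All the edges created have length zero. The divisor of $\rho+f$ is a $(-1)$-curve in the smooth locus and a proper part of an arc. So it deforms to a curve $E$ that is not in the boundary and meets it only in the component of the ray $f$. But $L_s\cdot E=0$, a contradiction.

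Suppose instead that the edge joins two nodes, and use the notation of \eqref{eq:chain}. The number $h_k^2+h_{k+1}^2-\delta h_kh_{k+1}$ does not depend on $k$. It equals the determinant of the normals of the two neighbouring edges, so it is positive. Thus $h_{k-1}h_{k+1}<h_k^2$. As long as both heights are positive, we can therefore replace the larger by a number less than the smaller. Each step that yields a positive height is a mutation of the fan. If a step yields a negative height, then changing its sign gives a pass, and we have a flip.

If a step yields height zero, freeze the node that was being kept. The other node is parallel to the ray on the far side of the frozen one. The previous argument gives a $(-1)$-curve of $L_s$-degree zero that avoids the frozen corner. It survives when that corner is smoothed, which is again a contradiction. This proves the claim.

Consider the sum, over the nodes, of the height divided by the coefficient $\alpha_j$ of the arc. Each flip decreases it, by \eqref{eq:heights} or by the descent just described. It takes values in a discrete set of positive numbers. So we reach $s=0$ after finitely many flips, and setting $\ve=0$ gives the required polygon.
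\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dP}]
The stack of del~Pezzo surfaces with cyclic quotient singularities is smooth~\cite[Lemma~6]{ACC}. By Kawamata--Viehweg vanishing, the systems $|-K|$ form a projective bundle over it, and the members that define pairs form an open subset. So two pairs whose underlying polarized del~Pezzo surfaces are equivalent are themselves equivalent. Conversely, equivalent del~Pezzo pairs have a common general deformation, which is del~Pezzo. These pairs have $K^2>0$, so Theorem~\ref{thm:main} gives (i).

In (ii) each toric surface has only $T$-singularities and $K^2>0$. The general deformation of its toric pair is therefore a smooth del~Pezzo surface with a smooth anticanonical curve. The qG-deformation space of the toric surface is smooth~\cite[Proposition~3.1]{HP}. So this del~Pezzo surface is equivalent, with its polarization, to the given one. We conclude as in (i).
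\end{proof}

\section*{The Counterexample}

\noindent We prove Theorem~\ref{thm:sharp}. The idea is that, without positivity, the nodes can wind around the boundary in either of two directions, and a mutation moves only one node at a time.

\subsection*{Two Polygons}

Write $(p,q,c)$ for the affine function $px+qy+c$. Let $\lambda_j=3j/2$, and let $\nu_j$ be $1$ for $j$ even and $2$ for $j$ odd. Put
\[
R_j=\nu_j\,(1,\lambda_j,\lambda_j^2+36+\zeta_j),\qquad e_k=(1,3k,9k^2),
\]
where the $\zeta_j$ are small rational numbers of period $6$. A direct calculation shows that $\mu=T_{e_{k+2}}^{-1}T_{e_{k+1}}^{-1}T_{e_k}^{-1}$ is the map
\[
(p,q,c)\mapsto(p,\ q+9p,\ c+18q+81p).
\]
It sends $R_j$ to $R_{j+6}$ and $e_k$ to $e_{k+3}$. Consecutive $R_j$ span residual cones of type $\frac13(1,1)$. The arc $j$ has length $\bigl(3+\frac23(\zeta_{j-1}-2\zeta_j+\zeta_{j+1})\bigr)/\nu_j$. We choose the $\zeta_j$ so that these six lengths are distinct.

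Let $Q_+$ have this development, with the node $e_k$ on the arc $2k-4$. Undoing the development gives the complete fan with rays
\begin{gather*}
(1,0),\ (7,36),\ (11,57),\ (4,21),\ (-8,-33),\\
(-13,-54),\ (-5,-21),\ (1,-3),\ (2,-3).
\end{gather*}
Move each $e_k$ forwards to the arc $2k-1$, passing frozen cones. Then mutate it to the arc $2k+1$, where it becomes $-e_k$, and move it on to the arc $2k+4$. No node has to pass another. Call the resulting fan, with its transported class, $Q_-$.

When $\zeta=0$, the function $(1,\tau,\tau^2-\kappa)$ takes the value
\begin{equation}\label{eq:vertex}
(\lambda_j-\tau)(\lambda_{j+1}-\tau)-36-\kappa
\end{equation}
at the vertex between the arcs $j$ and $j+1$. So $e_k$ takes the values $9$ and $-9$ at the two ends of each arc $2k\pm4$. Hence, for small $\zeta$, both $Q_+$ and $Q_-$ are polygons with all edges of positive length. By Lemma~\ref{lem:pencil} their polarized pairs are qG-deformation equivalent.

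The class $\sum\nu_jD_j$ has degree zero on every $D_j$, since the lines $\langle R_j,\cdot\rangle=-\nu_j$ all pass through $(-1,0)$. So the boundary is negative semi-definite and not negative definite.

\subsection*{They Are Not Mutation Equivalent}

Identify $(p,q,c)$ with the invariants $(\operatorname{rank},\,3c_1,\,18\operatorname{ch}_2)$ of a class in the Grothendieck group of $\PP^2$. Then $e_k$ is the class of $\mathcal{O}(k)$, the form $\det$ is the antisymmetrized Euler form, and $\mu$ is the tensor product with $\mathcal{O}(3)$. Up to sign, Hurwitz moves are mutations of exceptional pairs. By Gorodentsev--Rudakov~\cite{GR}, every helix obtained from $(\mathcal{O}(k))$ by mutations consists of exceptional bundles with strictly increasing slopes.

Let $Q$ be a polygon obtained from $Q_+$ by mutations. By (D3) it has the same $R_j$, and its nodes are, up to sign, the classes of such a helix. Since $\chi(E,E)=1$ for an exceptional bundle $E$, each node has the form
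\[
\pm p\,(1,\tau,\tau^2-\kappa)\qquad\text{with $p\ge1$ and $\kappa=9(1-p^{-2})\ge0$.}
\]
The values of $\tau$ increase along the helix, and by $9$ over each period. So for consecutive nodes they differ by less than $9$.

Suppose that $|\lambda_j-\tau|\le9/2$. Then \eqref{eq:vertex} is at most $-9$ at both ends of the arc $j$. For small $\zeta$ the values remain negative, uniformly in $j$ and $\tau$. So the node cannot lie on this arc. As heights are positive, a node with sign $+$ lies on an arc with $\lambda_j<\tau-9/2$, and a node with sign $-$ lies on an arc with $\lambda_j>\tau+9/2$.

If both signs occurred in $Q$, some node with sign $-$ would be followed by a node with sign $+$. Their values of $\tau$ would differ by more than $9$, which is impossible. So all three nodes have the same sign. A mutation changes only one node, and hence every such $Q$ has all signs $+$.

It remains to rule out an isomorphism between $Q$ and $Q_-$. Mutations preserve the cyclic sequence of arc lengths. These lengths are distinct, so an isomorphism would preserve orientation, and would identify the developments. Up to scale, $p$ is the only $\mu$-invariant linear form on $N$. It has the same sign on the nodes as on the $R_j$ for $Q$, and the opposite sign for $Q_-$. So there is no isomorphism, and Theorem~\ref{thm:sharp} is proved. \qed

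\medskip

We do not determine how many mutation classes can lie over a deformation class that is not positive.

\end{document}
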